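\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sm}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Nm}{\mathrm N}

\begin{document}

\title{A universality theorem for characters of fixed order and abelian fields}
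\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We prove unconditionally that, for every $\ell\geq3$, the Dirichlet $L$-functions with characters
of order $\ell$ are universal in the conductor aspect throughout the strip $1/2<\Re(s)<1$,
with positive lower density. More generally, for every finite abelian group $G$, the non-trivial
$L$-functions of the number fields with Galois group $G$ are jointly universal in this strip.
The proof combines Young's large sieve for rationals with the factorization of characters
of smooth conductor.

\section{Introduction}\label{section1}

Voronin~\cite{Vor} discovered that the vertical shifts of the Riemann zeta function come
arbitrarily close to every non-vanishing holomorphic function on a disc inside the strip
$1/2<\si<1$, where $s=\si+it$. The shifts which do so have positive lower density.
The same phenomenon occurs when the height is kept fixed and the $L$-function runs through a family.
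This was shown by Gonek~\cite{Gon} and Bagchi~\cite{Bag} for the characters to a large modulus,
by Mishou--Nagoshi~\cite{MiNa} for the quadratic characters, and by Kowalski~\cite{Kow} for
modular forms of large level. Matsumoto's survey~\cite{Mat} describes further results of this kind,
among them a theorem of Mishou on cubic Hecke characters of $\QQ(\sqrt{-3})$.

It is natural to ask whether the theorem of Mishou--Nagoshi has an analogue for Dirichlet
characters of any fixed order $\ell$. The difficulty is that this family is thin. It has
$Q^{1+o(1)}$ members of conductor up to $Q$, out of about $Q^2$ primitive characters.
Universality forces many of the $L$-functions to be zero-free close to the critical line,
but even the density hypothesis for all Dirichlet $L$-functions would give this only for $\si>3/4$.
The zero-free half-plane recently obtained in~\cite{OAI} is $\si>7/8$.
One therefore needs mean values over the family itself.

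For $\ell=2$ these are well understood, see Heath-Brown~\cite{HB2}. For general $\ell$, the ordinary
large sieve bounds the second moment on the critical line by $Q^{5/4+o(1)}$, whereas the Lindel\"of
hypothesis predicts $Q^{1+o(1)}$. Baier--Young~\cite{BaYo} obtained the exponent $6/5$ for
$\ell=3,6$; see also Corrigan~\cite{Cor} for related mean values and zero-density estimates.
Strong large sieve inequalities for characters of order $\ell$ are available over fields containing
the $\ell$-th roots of unity, thanks to Blomer--Goldmakher--Louvel~\cite{BGL} and
de Faveri~\cite{dF}. In such a field a rational integer $n$ has norm at least $n^{\varphi(\ell)}$,
so their consequences over $\QQ$ weaken as $\ell$ grows. Lamzouri~\cite{Lam} has recently produced
large values of $L(\si,\chi)$ for every order and every $1/2<\si\leq1$. To our knowledge,
universality in the whole strip for characters of arbitrary fixed order has remained open.
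Our first result settles this question.

\begin{theorem}\label{thm1}
Let $\ell\geq3$, and let $\F_\ell(Q)$ be the set of primitive Dirichlet characters of order $\ell$
and conductor at most $Q$. Let $K$ be a compact subset of the strip $1/2<\si<1$ with connected
complement, and let $f$ be continuous and non-vanishing on $K$ and holomorphic in its interior.
Then for every $\ep>0$
\[
\liminf_{Q\to\infty}\frac{1}{|\F_\ell(Q)|}
\#\Big\{\chi\in\F_\ell(Q):\max_{s\in K}|L(s,\chi)-f(s)|<\ep\Big\}>0 .
\]
\end{theorem}

We deduce this from a joint universality theorem. Let $G$ be a non-trivial finite abelian group.
By a \emph{$G$-character} we mean a continuous homomorphism $\psi:\widehat\ZZ^\times\to G$.
Its conductor $q(\psi)$ is the least $q$ such that $\psi$ factors through $(\ZZ/q\ZZ)^\times$.
For $\rho\in\widehat G$ we denote by $\rho\psi$ the \emph{primitive} Dirichlet character inducing
$\rho\circ\psi$. Let $\F_G(Q)$ be the set of surjective $G$-characters of conductor at most $Q$.
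Each field $F$ with $\mathrm{Gal}(F/\QQ)\cong G$ corresponds to exactly $|\mathrm{Aut}(G)|$
surjective $G$-characters $\psi$. They have the same conductor as $F$, and
$\zeta_F(s)=\prod_\rho L(s,\rho\psi)$.

Fix a rectangle
\[
\K=\{s:\si_1\leq\si\leq\si_2,\ |t|\leq t_0\},\qquad 1/2<\si_1<\si_2<1,\quad t_0>0.
\]
We call a system $(f_\rho)_{\rho\neq1}$ \emph{admissible} if each $f_\rho$ is holomorphic and
non-vanishing in a neighbourhood of $\K$, if $f_{\bar\rho}(\bar s)=\overline{f_\rho(s)}$ on $\K$,
and if $f_\rho>0$ on $\K\cap\RR$ whenever $\rho$ is real. The $L$-functions themselves have this
symmetry, and under the generalized Riemann hypothesis they satisfy the other conditions too.

\begin{theorem}\label{thm2}
For every $G$, $\K$, admissible system $(f_\rho)$ and $\ep>0$ we have
\[
\liminf_{Q\to\infty}\frac{1}{|\F_G(Q)|}
\#\Big\{\psi\in\F_G(Q):\max_{\rho\neq1}\max_{s\in\K}|L(s,\rho\psi)-f_\rho(s)|<\ep\Big\}>0 .
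\]
\end{theorem}

Taking $f_\rho=f^{1/(|G|-1)}$ for all $\rho\neq1$ gives a statement on Dedekind zeta functions
in which the strip does not shrink with the degree.

\begin{corollary}
Let $f$ be holomorphic and non-vanishing near $\K$ and positive on $\K\cap\RR$, and let $\ep>0$.
When the fields $F$ with Galois group $G$ are ordered by conductor, those satisfying
\[
\max_{s\in\K}\Big|\frac{\zeta_F(s)}{\zeta(s)}-f(s)\Big|<\ep
\]
have positive lower density. In particular, so do those for which $\zeta_F/\zeta$ has no zero in $\K$.
\end{corollary}

\begin{remark}
The main point is Proposition~\ref{prop1}, a second moment bound of essentially Lindel\"of strength
for characters whose conductor has no prime factor above $Q^\eta$. Such characters form a positive
proportion of the family. On expanding the square one meets sums of $\chi(a)\bar\chi(b)$ with
$a/b$ in lowest terms. For fractions of height $H$ we split off from $\chi$ two factors of
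conductor about $H$, and apply to each the large sieve for rationals of Young~\cite{You}.
The factorization is chosen anew for each $H$. Mean values over quotient sets, and the use of
positivity in them, go back to the work of Jutila and Heath-Brown on double zeta sums, see~\cite{HB1}.
Adapting a factorization of the modulus to the length of a sum is familiar from
Graham--Ringrose~\cite{GrRi}.
\end{remark}

\begin{remark}
Our method sees only smooth conductors. It does not show that $L(s,\chi)$ has a limiting
distribution over the whole of $\F_\ell(Q)$, and it says nothing about prime conductors.
\end{remark}

Section~\ref{section2} states four propositions and derives the theorems from them.
The propositions are proved in Section~\ref{section3}.

\section{Outline of the proof}\label{section2}

We approximate each $L$-function by a finite Euler product, approximate the targets by shorter
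products, and then force the two to agree. This is Voronin's scheme. We use its formulation with
an inverse partial product and two cut-offs $Y<X$, as in Cherubini--Perelli~\cite{ChPe}.

From now on $\ell\geq2$ is the exponent of $G$, and $\kappa\geq1$ is the number of non-trivial cyclic
subgroups of $G$. The letter $C$ always denotes such a subgroup. The letter $\delta$ denotes an
arbitrarily small positive number, not always the same. Implied constants may depend on $G$, $\K$
and $\delta$.

\subsection{Characters and Euler products}

A $G$-character is the product of its restrictions $\psi_p$ to the groups $\ZZ_p^\times$.
There are $O(1)$ possibilities for each $\psi_p$. If $p\nmid\ell$, then $\psi_p$ factors through
$(\ZZ/p\ZZ)^\times$ and so has cyclic image. Hence the number $g(q)$ of $G$-characters of conductor $q$
is multiplicative, $g(q)\ll q^\delta$, and for $p\nmid\ell$ the value $g(p)$ is the sum of
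$\varphi(|C|)$ over the $C$ whose order divides $p-1$. Thus
$\sum_{p\leq x}g(p)/p=\kappa\log\log x+O(1)$, and the standard upper bound for non-negative
multiplicative functions \cite[Chapter III.3]{Ten} gives
\begin{equation}\label{count}
\sum_{q\leq Q}g(q)\ll Q(\log 2Q)^{\kappa-1}.
\end{equation}
For a Dirichlet character $\chi$ we put
\[
L_X(s,\chi)=\prod_{p\leq X}\big(1-\chi(p)p^{-s}\big).
\]

Fix $\theta>0$ so small that the closed $\theta$-neighbourhood $\K'$ of $\K$ lies in
$1/2+\theta\leq\si<1$. For $h$ holomorphic on $\K'$, the mean value inequality gives
\begin{equation}\label{submean}
\max_{s\in\K}|h(s)|^2\ll\iint_{\K'}|h(s)|^2\dd\si\dd t .
\end{equation}
In particular, if $W_p$ are independent random variables with mean zero and $|W_p|\leq2$, then
\begin{equation}\label{random}
\EE\max_{s\in\K}\Big|\sum_{U<p\leq V}W_p\,p^{-s}\Big|^2\ll U^{-2\theta}\qquad(2\leq U\leq V).
\end{equation}
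We also note that for $|w_p|\leq1$ and $s\in\K$
\begin{equation}\label{log}
\sum_{U<p\leq V}\log(1-w_p\,p^{-s})=-\sum_{U<p\leq V}w_p\,p^{-s}+O(U^{-2\theta}).
\end{equation}

\subsection{Average bounds}

The following is the dual form of Young's inequality. Its coprimality condition is essential.

\begin{lemma}[{\cite[Corollary 1.4]{You}}]\label{young}
Let $R,H\geq1$, and let $c_\chi$ be complex numbers indexed by the primitive Dirichlet characters of
conductor at most $R$. Then
\[
\sum_{\substack{a,b\leq H\\(a,b)=1}}\Big|\sum_\chi c_\chi\,\chi(a)\bar\chi(b)\Big|^2
\ll(R^2+H^2)^{1+\delta}\sum_\chi|c_\chi|^2 .
\]
\end{lemma}

Let $\X(Q)$ be the set of primitive characters of order dividing $\ell$ and conductor at most $Q$,
including the trivial one. Thus $|\X(Q)|\ll Q^{1+\delta}$. Let $\X(Q,y)$ consist of those members whose
conductor has no prime factor larger than $y$.

\begin{proposition}\label{prop1}
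Let $\eta>0$, $Q,N\geq1$ and $y\geq Q^\eta$. If $|a_n|\leq1$, then
\begin{equation}\label{mean1}
\sum_{\chi\in\X(Q,y)}\Big|\sum_{n\leq N}a_n\chi(n)\Big|^2\ll_\eta y^2(QN)^\delta\big(QN+Q^{1/2}N^2\big).
\end{equation}
Moreover, for every real $t$,
\begin{equation}\label{mean2}
\sum_{\chi\in\X(Q,y)}|L(\tfrac12+it,\chi)|^2\ll_\eta y^2Q^{1+\delta}(1+|t|).
\end{equation}
\end{proposition}

The factor $y^2$ is harmless to the right of the critical line, provided that $\eta$ is small in
terms of $\theta$. We fix
\begin{equation}\label{params}
\gamma=\frac1{16\kappa\ell},\qquad \eta_0=\frac{\gamma\theta}{2}.
\end{equation}
Write $q_C(\psi)$ for the product of the primes $p$ such that $\psi_p$ has image $C$.
For $Y\geq\ell$, let $\Sm=\Sm(Q,Y)$ be the set of $G$-characters $\psi$ such that
\begin{itemize}
\item[(a)] $q(\psi)\leq Q$, and all prime factors of $q(\psi)$ lie in $(Y,Q^{\eta_0}]$;
\item[(b)] $q_C(\psi)\geq Q^{1/(2\kappa)}$ for every $C$.
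\end{itemize}
For such $\psi$ the conductor is squarefree and equals $\prod_Cq_C(\psi)$. If $\xi$ is a fixed
$G$-character and $Q$ is large, then by (b) every $C$ is the image of some $\psi_p$ with
$p\nmid q(\xi)$. Hence $\psi\xi$ is surjective for all $\psi\in\Sm$.

\begin{proposition}\label{prop2}
Fix $Y\geq\ell$. For all large $Q$ we have
\begin{equation}\label{size}
|\Sm|\gg_Y Q(\log Q)^{\kappa-1}.
\end{equation}
Fix also $0<\ep<1$, $X>Y$, $\rho\neq1$, and a $G$-character $\xi$ with
\begin{equation}\label{xi}
\sum_{p\mid q(\xi)}p^{-1/2}<X^{-1/2}.
\end{equation}
Then
\begin{equation}\label{tail}
\limsup_{Q\to\infty}\frac1{|\Sm|}
\#\Big\{\psi\in\Sm:\max_{s\in\K}\big|L(s,\rho(\psi\xi))L_X(s,\rho(\psi\xi))-1\big|\geq\ep\Big\}
\ll_{Y,\ep}X^{-\theta},
\end{equation}
where the implied constant does not depend on $X$ or $\xi$.
\end{proposition}

\subsection{Density of finite Euler products}

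We need a form of Bagchi's density lemma~\cite{Bag}, and recall its short deduction from two
classical facts.

\begin{lemma}\label{bagchi}
Let $Z\geq2$ and $c>0$, and let $h$ be holomorphic near $\K$ with $h(\bar s)=\overline{h(s)}$.
Then $h$ is a uniform limit on $\K$ of finite sums $\sum_{p>Z}b_p\,p^{-s}$ with real
coefficients $|b_p|\leq c$.
\end{lemma}

\begin{proof}
It suffices to approximate $h$ using complex coefficients $|b_p|\leq c$, since by symmetry we may
then replace them by their real parts. By Runge's theorem we may take $h$ to be a polynomial.
The sums in question form a convex set, invariant under multiplication by unimodular constants.
If $h$ is not in its closure, the Hahn--Banach theorem gives a complex measure $\mu$ on $\K$ such that
$\int h\dd\mu\neq0$ and
\[
\sum_{p>Z}|\Phi(\log p)|<\infty,\qquad\text{where}\quad\Phi(z)=\int_\K e^{-zs}\dd\mu(s).
\]
The function $\Phi$ is entire of exponential type, and it is not identically zero because some moment
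of $\mu$ is non-zero. Since $\K$ lies in $\si<1$, it follows that
$\limsup_{x\to\infty}x^{-1}\log|\Phi(x)|>-1$. For an entire function of exponential type this
inequality implies $\sum_p|\Phi(\log p)|=\infty$, a contradiction. For these two facts see
\cite[Section 6.4]{Lau}.
\end{proof}

An admissible system can be written as $f_\rho=\exp g_\rho$, with $g_\rho$ holomorphic near $\K$ and
\begin{equation}\label{sym}
g_{\bar\rho}(\bar s)=\overline{g_\rho(s)} .
\end{equation}

\begin{proposition}\label{prop3}
Let $(g_\rho)_{\rho\neq1}$ be as above and let $\ep>0$. There are arbitrarily large $Y$ with the following
property. Any choice of elements $x_p\in G$ for $p\mid\ell$ can be extended to all $p\leq Y$ in such a
way that
\begin{equation}\label{dense}
\max_{\rho\neq1}\max_{s\in\K}\Big|g_\rho(s)+\sum_{p\leq Y}\log\big(1-\rho(x_p)p^{-s}\big)\Big|<\ep .
\end{equation}
\end{proposition}

\subsection{Equidistribution}

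We do not need to know how the values $\psi(p)$ are distributed as $\psi$ runs over $\Sm$.
We make them equidistributed by multiplying $\psi$ by a random member of a finite set of auxiliary
characters. The primes dividing $\ell$ are left alone, which avoids the exceptional case of the
Grunwald--Wang theorem.

\begin{proposition}\label{prop4}
Let $X\geq\ell$ and $\Omega=\prod_{p\leq X,\ p\nmid\ell}G$. For every $\omega\in\Omega$ there is a
$G$-character $\xi_\omega$ which satisfies \eqref{xi} and, for $p\leq X$,
\[
\xi_\omega(p)=\omega_p\quad\text{if }p\nmid\ell,\qquad\qquad\xi_\omega(p)=1\quad\text{if }p\mid\ell .
\]
\end{proposition}

Here $\xi(n)$ means the value of $\xi$ at $n$ modulo $q(\xi)$. Note that \eqref{xi} forces every prime
factor of $q(\xi)$ to exceed $X$.

\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

We begin with Theorem~\ref{thm2}. Let $0<\ep<1$. By \eqref{random}, \eqref{log} and Chebyshev's
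inequality, the following holds for all large $Y$. If $X>Y$, if $|c_{p,\rho}|\leq1$, and if the $\omega_p$
are independent and uniform in $G$, then with probability at least $1/2$
\begin{equation}\label{middle}
\max_{\rho\neq1}\max_{s\in\K}\Big|\sum_{Y<p\leq X}\log\big(1-c_{p,\rho}\,\rho(\omega_p)p^{-s}\big)\Big|<\ep .
\end{equation}
Fix such a $Y\geq\ell$ for which Proposition~\ref{prop3} also holds, and put
$\beta=\frac12|G|^{-\pi(Y)}$. Next fix $X>Y$ so large that the left side of \eqref{tail} is at most
$\beta/(4|G|)$ for all $\rho\neq1$ and all $\xi$ satisfying \eqref{xi}. Finally take the characters
$\xi_\omega$ of Proposition~\ref{prop4}.

Let $\psi\in\Sm$. By (a), $\psi(p)$ is defined for $p\leq Y$. Apply Proposition~\ref{prop3} with
$x_p=\psi(p)$ for $p\mid\ell$. We call $\omega\in\Omega$ \emph{good for $\psi$} if
$\psi(p)\omega_p=x_p$ for all $p\leq Y$ with $p\nmid\ell$, and if \eqref{middle} holds with
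$c_{p,\rho}=(\rho\psi)(p)$. The two conditions involve disjoint sets of coordinates, so a proportion at
least $\beta$ of $\Omega$ is good for $\psi$. Since $\xi_\omega$ is unramified at the primes $p\leq X$,
the primitive character $\rho(\psi\xi_\omega)$ takes the value $(\rho\psi)(p)\rho(\xi_\omega(p))$ at such
primes. Therefore \eqref{dense} and \eqref{middle} show that for good $\omega$
\begin{equation}\label{A}
\max_{\rho\neq1}\max_{s\in\K}\big|g_\rho(s)+\log L_X(s,\rho(\psi\xi_\omega))\big|<2\ep .
\end{equation}

On the other hand, $\Omega$ is finite. By our choice of $X$, for all large $Q$ the inequality
\begin{equation}\label{B}
\max_{\rho\neq1}\max_{s\in\K}\big|L(s,\rho(\psi\xi_\omega))L_X(s,\rho(\psi\xi_\omega))-1\big|<\ep
\end{equation}
fails for a proportion at most $\beta/2$ of the pairs $(\psi,\omega)\in\Sm\times\Omega$. Hence there
is an $\omega$, possibly depending on $Q$, for which \eqref{A} and \eqref{B} both hold for at least
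$\beta|\Sm|/2$ characters $\psi$. For these,
\[
L(s,\rho(\psi\xi_\omega))=f_\rho(s)\big(1+O(\ep)\big)\qquad(s\in\K,\ \rho\neq1).
\]
The products $\psi\xi_\omega$ are distinct and lie in $\F_G(MQ)$, where $M=\max_\omega q(\xi_\omega)$ does
not depend on $Q$. By \eqref{size} and \eqref{count} they form a proportion of $\F_G(MQ)$ which is
bounded below. Replacing $Q$ by $Q/M$ and rescaling $\ep$, we obtain Theorem~\ref{thm2}.

For Theorem~\ref{thm1}, Mergelyan's theorem approximates $f$ on $K$ by a polynomial without zeros on $K$.
As the complement of $K$ is connected, this polynomial has a holomorphic logarithm near $K$, which can in
turn be approximated by polynomials. We may thus assume that $f=\exp P$ with $P$ a polynomial.
Choose $\K\supset K$, let $G=\mu_\ell$ be the group of $\ell$-th roots of unity, and let $\rho_0$ be its
inclusion in the unit circle. Then $\psi\mapsto\rho_0\psi$ identifies $\F_G(Q)$ with $\F_\ell(Q)$.
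Since $\ell\geq3$ we have $\rho_0\neq\bar\rho_0$. So we may apply Theorem~\ref{thm2} with
$f_{\rho_0}=f$, $f_{\bar\rho_0}(s)=\overline{f(\bar s)}$, and $f_\rho=1$ for the other $\rho$. \qed

\section{Proof of the propositions}\label{section3}

\subsection{Proof of Proposition~\ref{prop1}}

In this proof the constants may depend on $\eta$. Let $\chi\in\X(Q,y)$ have conductor $q$.
A prime power exactly dividing $q$ is either a prime or bounded in terms of $\ell$. After enlarging $y$
by a constant factor, we may assume that all these prime powers are at most $y$. We collect them into
groups, closing a group as soon as its product exceeds $y$. With $k=\lfloor1/\eta\rfloor+1$, this gives
\[
\chi=\chi_1\cdots\chi_k,
\]
where the $\chi_i$ are primitive, possibly trivial, and have pairwise coprime conductors $q_i\leq y^2$.
Let $R_i$ be the power of $2$ with $q_i\leq R_i<2q_i$. Then
\[
R_i\leq2y^2,\qquad R:=R_1\cdots R_k\ll Q,
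\]
and there are $O(Q^\delta)$ possible tuples $(R_i)$. We fix one of them.

By positivity we may let each $\chi_i$ run independently over all of $\X(R_i)$, reading $\chi(n)$ as
$\chi_1(n)\cdots\chi_k(n)$. We expand the square and write the two variables as $da$ and $db$ with
$(a,b)=1$. The contribution of our tuple to \eqref{mean1} is then at most
\begin{equation}\label{expand}
\sum_{d\leq N}\ \sum_{\substack{a,b\leq N/d\\(a,b)=1}}\ \prod_{i=1}^k|A_i(a,b)|,
\qquad A_i(a,b)=\sum_{\chi\in\X(R_i)}|\chi(d)|^2\chi(a)\bar\chi(b).
\end{equation}

Fix $d$, and put $H=N/d$ and $T=\min(H,R^{1/2})$. For $I\subset\{1,\dots,k\}$ write
$R_I=\prod_{i\in I}R_i$ and $A_I=\prod_{i\in I}A_i$. There are disjoint sets $I$ and $J$ with
\begin{equation}\label{IJ}
\frac{T}{2y^2}\leq R_I\leq T,\qquad\frac{T}{2y^2}\leq R_J\leq T .
\end{equation}
Indeed, let $I$ be the longest initial segment with $R_I\leq T$, and let $J$ be the longest segment
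following it with $R_J\leq T$; either may be empty. The lower bounds follow from maximality unless
the indices are exhausted. If $I$ exhausts them, then $R=T=1$. If $I\cup J$ does, then
$R_J=R/R_I\geq T$.

We now bound $A_I$ in mean square. For a tuple $(\chi_i)_{i\in I}$ with conductors $q_i$, let $\chi^*$ be
the primitive character inducing the product, and let $q^*$ be its conductor. Let $u$ be the product of the
primes which divide $\prod_{i\in I}q_i$ but not $q^*$. Then
\[
\prod_{i\in I}\chi_i(n)=\chi^*(n)\mathbf 1_{(n,u)=1}.
\]
Every prime factor of $u$ divides at least two of the $q_i$, so $u^2q^*\leq R_I$. A given pair
$(u,\chi^*)$ arises from $O(Q^\delta)$ tuples, since there are $O(1)$ choices at each prime dividing $uq^*$.
Therefore
\[
A_I(a,b)=\sum_{u\leq R_I^{1/2}}\mathbf 1_{(ab,u)=1}\sum_{\chi\in\X(R_I/u^2)}c_{u,\chi}\,\chi(a)\bar\chi(b),
\qquad c_{u,\chi}\ll Q^\delta,
\]
where the coefficients do not depend on $a$ and $b$. Since $R_I\leq H$, Minkowski's inequality and
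Lemma~\ref{young} give
\[
\Big(\sum_{\substack{a,b\leq H\\(a,b)=1}}|A_I(a,b)|^2\Big)^{1/2}
\ll(QN)^\delta\sum_{u\leq R_I^{1/2}}H\Big(\frac{R_I}{u^2}\Big)^{1/2}\ll(QN)^\delta HR_I^{1/2}.
\]
The same holds for $J$. For the remaining indices we use the trivial bound $A_i\ll R_i^{1+\delta}$.
By the Cauchy--Schwarz inequality and \eqref{IJ}, the sum over $a,b$ in \eqref{expand} is
\[
\ll(QN)^\delta\frac{R}{R_IR_J}H^2(R_IR_J)^{1/2}
\ll y^2(QN)^\delta\frac{RH^2}{T}
\ll y^2(QN)^\delta\big(QH+Q^{1/2}H^2\big).
\]
Summing over $d$ proves \eqref{mean1}.

We turn to \eqref{mean2}, where the trivial character contributes $O(1+|t|)$. Put $\tau=|t|+2$ and
$M=(Q\tau)^{1/2+\delta}$. For non-trivial $\chi\in\X(Q)$ we use the approximate functional equation
\cite[Theorem 5.3 and Proposition 5.4]{IK} with test function $e^{w^2}$. We truncate both sums at $M$ and
move the integral defining their weights to $\Re(w)=\delta$. This gives
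\[
|L(\tfrac12+it,\chi)|^2\ll1+(Q\tau)^{\delta}\int_\RR
\Big|\sum_{n\leq M}\frac{\chi(n)}{n^{1/2+\delta+it+iv}}\Big|^2e^{-v^2/2}\dd v .
\]
We split the sum into dyadic ranges and apply \eqref{mean1} to each. The left side of \eqref{mean2} is
then $\ll \tau+y^2(Q\tau)^\delta(Q+Q^{1/2}M)$, which suffices. \qed

\subsection{Proof of Proposition~\ref{prop2}}

We first prove \eqref{size}. Fix an integer $k\geq2/\eta_0$ and put
\[
\nu=\kappa k+1,\qquad z=Q^{1/\nu},\qquad \alpha=\frac{1}{4\nu^2}.
\]
We construct characters of conductor $mp_1\cdots p_\nu$, where all $p_i\equiv1\pmod\ell$, as follows.
\begin{itemize}
\item The integer $m\leq z^{1/8}$ is squarefree with no prime factor up to $Y$. At $m$ we take any of
the $g(m)$ characters of that conductor.
\item For $i<\nu$ we take $z^{1+(i-1)\alpha}<p_i\leq z^{1+i\alpha}$. We choose the components at these
primes so that each $C$ is the image of exactly $k$ of them.
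\item With $W=Q/(mp_1\cdots p_{\nu-1})$, we take $W/2<p_\nu\leq W$ and any non-trivial component at
$p_\nu$.
\end{itemize}
Here $z^{3/4}\leq W\leq z$, so for large $Q$ different choices give different characters.
All prime factors of the conductor lie in $(Y,z^2]$, with $z^2\leq Q^{\eta_0}$, and
$q_C\geq z^k\geq Q^{1/(2\kappa)}$. Thus the characters belong to $\Sm$. By the prime number theorem in
progressions, there are $\gg W/\log Q$ choices of $p_\nu$, and $\sum1/p_i\gg1$ for each $i<\nu$. Hence
\[
|\Sm|\gg\frac{Q}{\log Q}\sum_m\frac{g(m)}m .
\]
For a small fixed $c>0$, the squarefree $m$ composed of primes in $(Y,z^c]$ have total weight
$\sum g(m)/m\gg_Y(\log Q)^\kappa$. The weighted mean of $\log m$ is at most
$\sum_{p\leq z^c}g(p)(\log p)/p\ll c\log z$. By Markov's inequality, at least half of the weight comes
from $m\leq z^{1/8}$ if $c$ is small enough. This proves \eqref{size}.

\medskip
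For \eqref{tail}, let $\chi$ be the possibly imprimitive character
$n\mapsto\rho(\psi(n))\rho(\xi(n))$ modulo $q(\psi)q(\xi)$, and let $\chi^*=\rho(\psi\xi)$.
Put $P=\prod_{p\leq X}p$ and
\[
\LL(s)=L(s,\chi)L_X(s,\chi),\qquad\text{so that}\quad
\LL(s)=\sum_{(n,P)=1}\frac{\chi(n)}{n^s}\quad(\si>1).
\]
For large $Q$ the character $\psi\xi$ is surjective, so $\chi$ is non-principal and $\LL$ is entire.
We shall show that, uniformly for $s\in\K'$,
\begin{equation}\label{goal}
\frac1{|\Sm|}\sum_{\psi\in\Sm}|\LL(s)-1|^2\ll_YX^{-\theta}+o(1).
\end{equation}
Here and below $o(1)$ refers to $Q\to\infty$ with $X$, $Y$ and $\xi$ fixed.

Let $N=Q^\gamma$. Mellin inversion and a shift of the contour give
\begin{equation}\label{mellin}
\LL(s)=e^{-1/N}+D(s)-E(s),
\end{equation}
where
\[
D(s)=\sum_{\substack{n>X\\(n,P)=1}}\frac{\chi(n)}{n^s}e^{-n/N},\qquad
E(s)=\frac1{2\pi i}\int_{(1/2-\si)}\LL(s+w)\Gamma(w)N^w\dd w .
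\]

\medskip\noindent
\emph{The integral.} On the line of integration we have $|N^w|\leq N^{-\theta}$ and
$\Gamma(w)\ll e^{-|\Im w|}$. Also
$\LL(\frac12+iv)\ll_{X,\xi}Q^\delta|L(\frac12+iv,\chi^*)|$. For large $Q$, the character $\chi^*$ lies in
$\X(Qq(\xi),Q^{\eta_0})$. Its conductor $q^*$ divides $q(\psi)q(\xi)$, so a given $\chi^*$ arises from
$O_\xi(Q^{1+\delta}/q^*)$ characters $\psi$. We split the range of $q^*$ dyadically and apply
\eqref{mean2} with $y=Q^{\eta_0}$ and $\eta=\eta_0/2$. This yields
\[
\sum_{\psi\in\Sm}|\LL(\tfrac12+iv)|^2\ll_{X,\xi}Q^{1+2\eta_0+\delta}(1+|v|).
\]
By the Cauchy--Schwarz inequality and \eqref{params},
\begin{equation}\label{E}
\sum_{\psi\in\Sm}|E(s)|^2\ll_{X,\xi}Q^{1+2\eta_0-2\gamma\theta+\delta}=Q^{1-\gamma\theta+\delta}=o(Q).
\end{equation}

\medskip\noindent
\emph{The series.} Here we cannot afford to lose any unbounded factor, and we use power residue symbols.
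For each $C$, with $d=|C|$, fix an isomorphism $\iota_C:\mu_d\to C$. Define $1\leq j_C\leq d$ by
$\rho(\iota_C(x))=x^{j_C}$. For $p\nmid\ell$, the surjections $(\ZZ/p\ZZ)^\times\to\mu_d$ are exactly the
symbols $(\cdot/\fp)_d$, where $\fp$ runs over the prime ideals of norm $p$ in $\QQ(\mu_d)$. Hence each
$\psi\in\Sm$ is determined by a tuple of ideals $\fa_C$ of the fields $\QQ(\mu_{|C|})$, with
$\Nm\fa_C=q_C(\psi)$, and
\[
\rho(\psi(n))=\prod_C\Big(\frac{n}{\fa_C}\Big)_{|C|}^{j_C}.
\]
Both sides are understood to vanish when $(n,q(\psi))>1$.

We divide $\Sm$ into boxes $Q_C\leq\Nm\fa_C<2Q_C$, where the $Q_C$ are powers of $2$. By (a) and (b),
\begin{equation}\label{boxes}
Q_C\gg Q^{1/(2\kappa)},\qquad V:=\prod_CQ_C\leq Q,\qquad
\sum_{\text{boxes}}V\ll Q(\log Q)^{\kappa-1}.
\end{equation}
Within a box, positivity allows us to let each $\fa_C$ run over all ideals prime to $\ell$, with weight
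$e^{-\Nm\fa_C/Q_C}$. On expanding the square, the contribution of the box to $\sum_\psi|D(s)|^2$ is
\begin{equation}\label{box}
\ll\sum_{\substack{m,n>X\\(mn,P)=1}}\frac{e^{-(m+n)/N}}{(mn)^{1/2+\theta}}\prod_C|B_C(m,n)|,
\qquad
B_C(m,n)=\sum_{(\fa,\ell mn)=1}\Big(\frac{mn^{\ell-1}}{\fa}\Big)_{|C|}^{j_C}e^{-\Nm\fa/Q_C}.
\end{equation}
Trivially $B_C\ll Q_C$. Since $\rho\neq1$, we can fix a $C$ on which $\rho$ has order $h\geq2$.
With $d=|C|$ we have $h=d/(d,j_C)$.

Consider first the pairs for which $m/n$ is the $h$-th power of a rational number. Then $m=ua^h$ and
$n=ub^h$ for positive integers $u,a,b$. Since $mn>X^2$, these pairs contribute to \eqref{box}
\[
\ll VX^{-\theta}\sum_{u,a,b\geq1}(u^2a^hb^h)^{-(1+\theta)/2}\ll VX^{-\theta}.
\]

For any other pair there is a prime $p$ whose exponent in $m/n$ is not divisible by $h$. As $p>X>\ell$,
this prime is unramified in $\QQ(\mu_d)$. Hence the valuation of $(mn^{\ell-1})^{j_C}$ at a prime above
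$p$ is not divisible by $d$. By Kummer theory and Artin reciprocity, the symbol in $B_C$ is a non-trivial
ray class character of $\QQ(\mu_d)$. It is at most tamely ramified away from $\ell$, so its conductor has
norm $O((mn)^{\varphi(d)})$. Its $L$-function is entire. After removal of the Euler factors at $\ell mn$,
the convexity bound shows that this $L$-function is $O((mn)^\ell(1+|v|)^\ell)$ at $\frac12+iv$.
Mellin inversion therefore gives $B_C\ll Q_C^{1/2}(mn)^\ell$. By \eqref{boxes} and \eqref{params},
these pairs contribute
\[
\ll VQ^{-1/(4\kappa)}N^{2\ell+1}\ll VQ^{-1/(16\kappa)} .
\]

Summing over the boxes, we find that
\[
\sum_{\psi\in\Sm}|D(s)|^2\ll\big(X^{-\theta}+Q^{-1/(16\kappa)}\big)Q(\log Q)^{\kappa-1},
\]
with a constant independent of $X$ and $\xi$. Together with \eqref{mellin}, \eqref{E} and \eqref{size},
this proves \eqref{goal}. By \eqref{submean}, the same bound holds for the mean of
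$\max_{s\in\K}|\LL(s)-1|^2$.

\medskip
It remains to pass to the primitive character. For $s\in\K$ we have
\[
L(s,\chi^*)L_X(s,\chi^*)=\LL(s)\exp\big(O(\Delta(\psi))\big),\qquad
\Delta(\psi)=\sum_{\substack{p>X\\p\mid q(\psi)q(\xi)}}p^{-1/2}.
\]
By \eqref{count} and \eqref{size}, a given prime $p$ divides $q(\psi)$ for a proportion $O_Y(1/p)$ of
$\Sm$. With \eqref{xi}, this shows that the mean of $\Delta(\psi)$ is $O_Y(X^{-1/2})$. Markov's inequality,
applied to $\Delta(\psi)$ and to $\max_{s\in\K}|\LL(s)-1|^2$, now gives \eqref{tail}. \qed

\subsection{Proof of Proposition~\ref{prop3}}

Let $Z\geq\ell$ be large. Given the $x_p$ with $p\mid\ell$, put $x_p=1$ for the other $p\leq Z$, and define
\[
\widetilde g_\rho(s)=g_\rho(s)+\sum_{p\leq Z}\log\big(1-\rho(x_p)p^{-s}\big),\qquad
h_x(s)=\frac1{|G|}\sum_{\rho\neq1}\bar\rho(x)\widetilde g_\rho(s)\quad(x\in G).
\]
By \eqref{sym} we have $h_x(\bar s)=\overline{h_x(s)}$, and orthogonality gives
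$\sum_x\rho(x)h_x=\widetilde g_\rho$ for $\rho\neq1$. Lemma~\ref{bagchi} provides $Y>Z$ and real numbers
$|b_{p,x}|\leq1/(2|G|)$ with
\[
\max_{s\in\K}\Big|h_x(s)-\sum_{Z<p\leq Y}b_{p,x}\,p^{-s}\Big|<\frac{\ep}{3|G|}\qquad(x\in G).
\]
We can increase $Y$ by adding zero coefficients. So one value of $Y$ serves for all of the finitely many
choices of $(x_p)_{p\mid\ell}$.

For $Z<p\leq Y$ choose the $x_p$ independently at random, giving $x\in G$ the probability
\[
\frac1{|G|}+b_{p,x}-\frac1{|G|}\sum_{x'\in G}b_{p,x'} .
\]
These numbers are non-negative and add up to $1$. For $\rho\neq1$ we have
$\EE\rho(x_p)=\sum_x\rho(x)b_{p,x}$. Hence the expectation of $\sum_{Z<p\leq Y}\rho(x_p)p^{-s}$ is within
$\ep/3$ of $\widetilde g_\rho(s)$ on $\K$. By \eqref{random}, summed over $\rho$, there is an outcome for
which all these sums are within $O(Z^{-\theta})$ of their expectations on $\K$. By \eqref{log}, the left
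side of \eqref{dense} is then at most $\ep/3+O(Z^{-\theta})$. This is less than $\ep$ for every
sufficiently large $Z$. \qed

\subsection{Proof of Proposition~\ref{prop4}}

Fix a prime $p_0\leq X$ with $p_0\nmid\ell$. Let $F_0=\QQ(\mu_\ell)$, and let $F_1$ be obtained from $F_0$
by adjoining $\ell$-th roots of all the primes $p\leq X$ other than $p_0$. The prime $p_0$ is unramified in
$F_1$. By Eisenstein's criterion, $F_2=F_1(p_0^{1/\ell})$ is cyclic of degree $\ell$ over $F_1$.

We apply Chebotarev's theorem to the abelian extension $F_2/F_0$ and a generator of
$\mathrm{Gal}(F_2/F_1)$. It gives prime ideals $\fp$ of $F_0$, of arbitrarily large prime norm, such that
$(p_0/\fp)_\ell$ generates $\mu_\ell$ while $(p/\fp)_\ell=1$ for the other $p\leq X$. Since $G$ has
exponent $\ell$, there is a homomorphism $\mu_\ell\to G$ taking $(p_0/\fp)_\ell$ to $\omega_{p_0}$.
Composing it with $(\cdot/\fp)_\ell$, we obtain a $G$-character of conductor dividing $\Nm\fp$. Its value
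is $\omega_{p_0}$ at $p_0$ and $1$ at the other primes up to $X$.

Let $\xi_\omega$ be the product of these characters over all $p_0$. It has the required values, and
\eqref{xi} holds if the norms $\Nm\fp$ are chosen large enough. \qed

\end{document}
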